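\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\RR}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\vt}{\vartheta}
\newcommand{\Id}{\mathbf 1}

\begin{document}
\title{Rigidity of Radiationless NLS Soliton-Defect Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the focusing cubic nonlinear Schr\"odinger equation with a localized defect. Goodman, Holmes and Weinstein found transverse homoclinic orbits in a finite-dimensional model of this problem. They attributed the absence of chaos from their simulations of the full equation to radiation. We prove, for every compactly supported potential and for solutions of any size, that two distinct solutions which send no mass to infinity at positive speed cannot approach each other exponentially. Hence the full equation has no hyperbolic horseshoes, and its smooth finite-dimensional subsystems have zero entropy on compact invariant sets. For a point defect we also classify the collisions of any number of solitons with an empty or occupied defect. Unless the solution is even or odd, it emits positive mass into every interval of velocities. The proofs use the Lax pair on the two half-lines outside the defect and involve no small parameter.
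\end{abstract}

\section{Introduction}

In~\cite{GHW}, Goodman, Holmes and Weinstein studied a nonlinear Schr\"odinger (NLS) soliton incident on an attractive delta potential. They reduced the partial differential equation (PDE) to ordinary differential equations (ODEs) for one soliton and one defect mode. By Melnikov's method they found transverse homoclinic orbits in the ODEs when an artificial coupling constant, whose physical value is one, is small. The ODEs also display windows of elastic reflection. Neither the windows nor the chaos appeared in simulations of the PDE, and the authors proposed radiation as a cause.

Later rigorous work on the PDE has mostly concerned limiting regimes: fast solitons~\cite{HMZ,DH}, weak defects~\cite{HZ}, slow solitons at a repulsive defect~\cite{CN}, and small solutions~\cite{CM}. Mu\~noz proved inelasticity in a slowly varying medium~\cite{Mu}. Even solutions are special, since they solve an integrable boundary value problem~\cite{Sk,BH}; their asymptotics near a ground state were found by Deift and Park~\cite{DP}. The critical velocity of a related ODE model was determined in~\cite{GGS}. A recent numerical study with smooth potentials still lists intermediate velocities as an open problem~\cite{SH}.

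Here we treat the PDE with no restriction on amplitudes, speeds or defect strength. Theorem~\ref{thm:trap} shows that the homoclinic tangles and horseshoes of the model have no counterpart in the PDE, for any compactly supported potential. It requires no knowledge of the trapped solutions themselves. Theorem~\ref{thm:coll} determines which collisions with a point defect are radiationless, without any assumption on their outcome.

The method has several sources. Spectral analysis of the time part of the Lax pair of~\cite{ZS} along a boundary is due to Fokas, Its and Sung~\cite{FIS} and, in terms of Weyl functions, to Sakhnovich~\cite{Sa}. Turning the absence of radiation into a spectral condition is the strategy of Komech and Komech~\cite{KK}. The condition we obtain is analogous to the reflectionless property of~\cite{Re}. Our last step is a form of the Painlev\'e test~\cite{WTC}; complex singularities were also used to exclude perturbed sine-Gordon breathers in~\cite{De}. The new ingredients are a uniform bound on transfer matrices along an arbitrary solution, a rigidity property of half-line solutions, and an obstruction to joining multisolitons at a defect.

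Sections~\ref{sec:pde} and~\ref{sec:lax} describe the equation and its Lax pair. Section~\ref{sec:half} analyzes the half-line problem. The two theorems are stated and proved in Sections~\ref{sec:trap} and~\ref{sec:coll}, and Section~\ref{sec:sum} compares them with the model. Supporting estimates are proved in an Appendix.

\section{The NLS equation with a localized defect}
\label{sec:pde}

We consider
\begin{equation}
iu_t+\tfrac12u_{xx}+|u|^2u+\nu u=0,
\label{eq:nls}
\end{equation}
where $\nu$ is a finite real measure with compact support. A \emph{solution} always belongs to $C(\RR;H^1(\RR))$. The point defect of~\cite{GHW} is $\nu=\gamma\delta(x)$ with $\gamma>0$. It supports the defect modes
\begin{equation}
b=a\,e^{i(a^2t/2+\theta)}\sech(a|x|+x_0),\qquad a>\gamma,\quad a\tanh x_0=\gamma .
\label{eq:mode}
\end{equation}
The solitons of the equation without defect are the translates and phase rotations of $\eta\sech(\eta(x-vt))\,e^{i(vx+(\eta^2-v^2)t/2)}$.

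The mass traveling with velocities in an interval $I$ is
\[
\cN_I(t)=\int_{x/t\in I}|u(x,t)|^2\,dx .
\]
A nonempty open interval $I$ is a \emph{gap} of $u$ if $\liminf_{t\to+\infty}\cN_I(t)=0$. We call $u$ \emph{confined} if, for every $c>0$,
\[
\liminf_{t\to+\infty}\int_{|x|>c|t|}|u|^2\,dx=\liminf_{t\to-\infty}\int_{|x|>c|t|}|u|^2\,dx=0 .
\]
Every solution with a precompact orbit is confined, however irregular its motion. The definition also allows unbounded excursions at zero asymptotic speed.

Finally, a solution $u$ \emph{emerges from} a solution $b$ if
\begin{equation}
\|u(t)-b(t)\|_{H^1(J)}\le Ce^{\lambda t}\qquad(t\le0)
\label{eq:emerge}
\end{equation}
for some $\lambda>0$ and some open interval $J$ containing the support of $\nu$. Orbits on a strong unstable manifold of $b$ have this property. Since the condition is local, so do collisions. Indeed, let $\nu=\gamma\delta$, let $b$ be zero or a defect mode, and let $S_1,\dots,S_n$ be solitons with distinct nonzero velocities. As recalled in the Appendix, there is a solution with
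\begin{equation}
\|u(t)-b(t)-S_1(t)-\dots-S_n(t)\|_{H^1(\RR)}\le Ce^{\lambda t}\qquad(t\le0).
\label{eq:incoming}
\end{equation}

\section{Overview of well-posedness and the Lax pair}
\label{sec:lax}

\noindent{\it Well-posedness:} The operator $H=-\frac12\partial_x^2-\nu$ is self-adjoint and bounded below, with form domain $H^1$. As in~\cite[Section 3]{GHW}, contraction and conservation of mass and Hamiltonian give global solutions. These are bounded in $H^1$, and depend in a locally Lipschitz way on their data over bounded times. Data in the domain $D(H)$, which is dense in $H^1$, give \emph{regular} solutions in $C(\RR;D(H))\cap C^1(\RR;L^2)$~\cite[Section 6.1]{Pa}. Constants below may depend on the $H^1$ bounds of the solutions involved.

The following facts are proved in the Appendix.

\begin{lem}
\label{lem:trace}
Let $u,b$ be solutions, $J$ an open interval and $x\in J$. The one-sided derivatives $u_x(x^\pm,\cdot)$ are defined in $L^2_{\rm loc}$, and
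\begin{equation}
\|(u-b)_x(x^\pm,\cdot)\|_{L^2(s,s+1)}\le C\sup_{|t-s|\le2}\|u(t)-b(t)\|_{H^1(J)}
\label{eq:trace}
\end{equation}
uniformly in $s$. If $u=b$ outside a fixed bounded interval for all $t$, then $u=b$.
\end{lem}

\noindent{\it Transfer matrices:} Place the origin at the right end of the support of $\nu$, and put $g=u(0,t)$, $h=u_x(0^+,t)$. Write $P=(x,t)$ for points with $x\ge0$, and $O=(0,0)$. The Lax pair is $\Psi_x=U\Psi$, $\Psi_t=V\Psi$, with
\[
U=\begin{pmatrix}ik/2&-u\\ \bar u&-ik/2\end{pmatrix},\qquad
V=\frac12\begin{pmatrix}i|u|^2-ik^2/2&ku-iu_x\\-k\bar u-i\bar u_x&ik^2/2-i|u|^2\end{pmatrix}.
\]
Define $T(P',P;k)$ by integrating from $P$ to the line $x=0$ at fixed time, then along that line, and then out to $P'$. This matrix is entire in $k$, has determinant one, and is unitary for real $k$. A \emph{Lax solution} is a vector function with $\Psi(P')=T(P',P)\Psi(P)$.

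For regular solutions $U_t-V_x+[U,V]=0$ on $x>0$, so the time integration may be moved to any line $x=\mathrm{const}\geq0$. The Hermitian parts of $U$ and $V$ do not contain $u_x$. Therefore
\begin{equation}
\|T(P',P;k)\|\le\exp\big(C(1+|k|^2)|P'-P|\big).
\label{eq:local}
\end{equation}
By~\eqref{eq:trace}, $T$ depends continuously on the $H^1$ data, so~\eqref{eq:local} holds for all solutions.

We use the notation
\[
\vt(P,k)=kx-\tfrac12k^2t,\qquad f^*(k)=\overline{f(\bar k)},\qquad \Psi^\dagger=(\Psi_2^*,-\Psi_1^*).
\]
Thus $\Im\vt=(x-t\Re k)\Im k$. If $\Psi$ is a Lax solution, so is $\Psi^\dagger$. The open quadrants of the $k$-plane are $D_1,\dots,D_4$.

A Lax solution \emph{decays forward} (or \emph{backward}) if $\Psi(0,t)\to0$ as $t\to+\infty$ (or $t\to-\infty$). Wronskians are independent of $P$, so two Lax solutions that decay in the same direction are parallel.

\medskip\noindent{\it The Jost solution:} For a Lax solution $e^{-i\vt/2}\phi$ we have
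\begin{equation}
\partial_x\phi_1=ik\phi_1-u\phi_2,\qquad\partial_x\phi_2=\bar u\phi_1,\qquad
\partial_x|\phi|^2=-2\Im k\,|\phi_1|^2 .
\label{eq:zs}
\end{equation}
For $\Im k=-y<0$ this system has a unique solution with $\phi\to e_2=(0,1)$ as $x\to\infty$. It is obtained by contraction for $(\phi_1,\phi_2)\in L^2\times L^\infty$ on a far half-line. It is holomorphic in $k$, continuous in $u\in L^2$, and nowhere zero.

The function $\Phi=e^{-i\vt/2}\phi$ is a Lax solution. For regular $u$ this follows from uniqueness, because $u,u_x\to0$ as $x\to\infty$, locally uniformly in $t$. The general case follows by approximation.

The last identity in~\eqref{eq:zs} gives $|\phi|\le1$ and $2y\int|\phi_1|^2dx\le1$. In $\phi_2-1=-\int_x^\infty\bar u\phi_1$ we may use the Cauchy--Schwarz inequality directly. We may also first substitute $ik\phi_1=\partial_x\phi_1+u\phi_2$ and integrate by parts. This gives
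\begin{equation}
|\phi_2(P,k)-1|\le\frac{\|u(t)\|_{L^2(x,\infty)}}{\sqrt{2y}},\qquad
|\phi_2(P,k)-1|\le\frac{C(1+y^{-1/2})}{|k|}.
\label{eq:jost}
\end{equation}
Hence $\phi\to e_2$ along rays in the lower half-plane. Also, $\Phi$ decays forward for $k\in D_3$ and backward for $k\in D_4$.

\section{Analysis of the half-line problem}
\label{sec:half}

\subsection{Growth of the transfer matrices}

Let $\cE(r)$ stand for any function of the form $\exp(C(1+r)^C)$. The basic estimate, proved in the Appendix, says that $T$ grows no faster than it does for $u=0$.

\begin{lem}
\label{lem:growth}
Fix $c\in\RR$ and let $d=\min(|\Im k|,|\Re k-c|)>0$. Uniformly over all $P,P'$ with $P'-P$ parallel to $(c,1)$,
\[
\|T(P',P;k)\|\le\cE(|k|+1/d)\,e^{|\Im(\vt(P')-\vt(P))|/2}.
\]
\end{lem}

To cross the lines $d=0$ we use the Hardy--Littlewood inequality (see~\cite{FS} and the Appendix). If $G\ge0$ is subharmonic on a disc $B$ with center $k$ and $0<p<1$, then
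\begin{equation}
G(k)^p\le\frac{C_p}{|B|}\int_BG^p .
\label{eq:HL}
\end{equation}
For $0<\epsilon<1$ let $\cX=\{|\Im k^2|<\epsilon\}$, a neighborhood of the two axes. Apply~\eqref{eq:HL} to
\[
G=\big(\log\|T((0,t),(0,s))\|-\epsilon|t-s|\big)_+
\]
on the disc of radius $\epsilon/(1+|k|)$ about $k\in\cX$. There $|\Im k^2|\le4\epsilon$, so Lemma~\ref{lem:growth} with $c=0$ bounds $G$ by a power of $1+|k|+1/d$. For small $p$ the $p$th power of this bound is integrable, and we obtain
\begin{equation}
\|T((0,t),(0,s);k)\|\le\cE(|k|)\,e^{\epsilon|t-s|}\qquad(k\in\cX).
\label{eq:subexp}
\end{equation}

\subsection{Weyl solutions in time}

\begin{lem}
\label{lem:weyl}
There is a unique Lax solution $\Xi=e^{-i\vt/2}\xi$, meromorphic on $D_1\cup D_2$, with $\det(\Phi^\dagger,\Xi)=1$, which decays forward on $D_1$ and backward on $D_2$.

\noindent{\rm(a)} Away from its poles $\xi$ is bounded uniformly in $P$. For large $k\notin\cX$ we have $|\xi|\le\cE(|k|)$. For fixed $P$, $\xi$ stays bounded as $k\to\infty$ along any ray in $D_1\cup D_2$.

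\noindent{\rm(b)} Let $t_n\to\pm\infty$, $\pm c\ge0$ and $P_n=(ct_n,t_n)$. Along a subsequence, $\phi_2^*(P_n,\cdot)$ converges on $\Im k>0$ to a holomorphic function $W\not\equiv0$, and
\begin{equation}
Z_n:=e^{-i\vt(P_n)/2}\,T(O,P_n)e_2\ \longrightarrow\ W\,\Xi(O)
\label{eq:Zn}
\end{equation}
locally uniformly on $\{\Im k>0,\ \pm(\Re k-c)>0\}$.
\end{lem}

We construct $\Xi$ from the limit in (b). In the stated region $\Im\vt(P_n)\to-\infty$, so Lemma~\ref{lem:growth} gives $|Z_n|\le\cE(|k|+1/d)$. By Montel's theorem we may assume that $Z_n\to Z$ and $\phi_2^*(P_n)\to W$. By~\eqref{eq:jost}, $W\to1$ as $k\to\infty$ outside $\cX$, since there $|\Im k|\ge\epsilon/(2|k|)$. Evaluating the Wronskian at $P_n$ shows that $\det(\Phi^\dagger(O),Z)=W$.

First take $c=0$ and set $\Xi(P)=T(P,O)Z/W$. Lemma~\ref{lem:growth}, applied between $(0,t)$ and $P_n$, gives
\[
|\xi(0,t)|\le\cE(|k|+1/d)/|W|\qquad\text{for all }t.
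\]
By~\eqref{eq:zs}, $|\xi|$ is nonincreasing in $x$, so this bound holds for all $P$. Zeros of $W$ which are not poles of $\Xi$ are covered by the maximum principle. This proves decay, hence uniqueness, and the first two claims in (a). For general $c$,
\[
\det(\Xi(O),Z_n)=e^{-i\vt(P_n)}\xi_1(P_n)\to0,
\]
which proves (b).

Now fix $t$ and a ray in $D_1$. Put $\sigma=\Im k^2/4$ and $M_j=\sup_{s\ge t}|\Xi_j(0,s)|$. The diagonal entries of $V$ have real parts $\pm\sigma$. Integrate the equation for $\Xi_1$ back from $+\infty$, and that for $\Xi_2$ forward from $t$. Using~\eqref{eq:trace} with $b=0$, we find for large $k$
\[
M_1\le\varepsilon M_2,\qquad M_2\le|\Xi_2(0,t)|+\varepsilon M_1,\qquad
\varepsilon=C(|k|/\sigma+\sigma^{-1/2})\to0 .
\]
Thus $\xi_1/\xi_2\to0$ at $(0,t)$. Since $\det(\phi^\dagger,\xi)=1$, we get $\xi(0,t)\to e_2$, and monotonicity in $x$ completes (a). Rays in $D_2$ are treated in the same way with time reversed.

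\subsection{Gaps in the emitted velocities}

We call $u$ \emph{reflectionless at} $c>0$ if, on a disc about $c$, some holomorphic vector $Z\not\equiv0$ is parallel to $\Xi(O)$ above the real axis and to $\Phi(O)$ below it.

\begin{lem}
\label{lem:gap}
If $(c_1,c_2)$ is a gap of $u$ and $0<c_1<c<c_2<\infty$, then $u$ is reflectionless at $c$.
\end{lem}

To prove this, choose $t_n\to+\infty$ along which the mass in the gap tends to zero. Let $Z_n$ and $Z_n'$ be the entire vectors defined as in~\eqref{eq:Zn} from $P_n=(c_1t_n,t_n)$ and $P_n'=(c_2t_n,t_n)$. On a small disc about $c$, let $Y_n$ equal $Z_n$ above the real axis and $Z_n'$ below it.

Lemma~\ref{lem:growth} gives $\log|Y_n|\le C|\Im k|^{-C}$ on both sides. On the axis both vectors have length one, so $\log^+|Y_n|$ is subharmonic on the whole disc. By~\eqref{eq:HL}, the $Y_n$ are locally uniformly bounded.

Let $\phi^{[n]}$ be the Jost vector at $x=c_1t_n$ of the potential $u(t_n)$ cut off to $(c_1t_n,c_2t_n)$. It is entire, of length one on $\RR$, and of length at most one below $\RR$. By unitarity $|Z_n-Z_n'|=|\phi^{[n]}-e_2|$ on $\RR$. Poisson's formula and the first bound in~\eqref{eq:jost} give
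\[
\frac1\pi\int_\RR\frac{|Z_n-Z_n'|^2}{1+k^2}\,dk=2\Re\big(1-\phi^{[n]}_2(-i)\big)\to0 .
\]
Hence $\bar\partial Y_n\to0$ in distributions, and a subsequence converges to a holomorphic vector $Z$. Above the axis $Z=W\Xi(O)\not\equiv0$ by Lemma~\ref{lem:weyl}(b). Below it,
\[
\det(\Phi(O),Z_n')=e^{-i\vt(P_n')}\phi_1(P_n')\to0 .
\]
This proves the lemma.

\subsection{Comparison of two solutions}

We now mark by superscripts the objects belonging to two solutions $u$ and $b$. If $u$ emerges from $b$, then~\eqref{eq:trace} gives
\begin{equation}
\int_t^{t+1}\big(|g^u-g^b|+|h^u-h^b|\big)\,ds\le Ce^{\lambda t}\qquad(t\le0).
\label{eq:bdry}
\end{equation}
Take $\epsilon\le\lambda/4$. By~\eqref{eq:subexp} and~\eqref{eq:bdry}, the limit
\[
\Omega(P,k)=\lim_{s\to-\infty}T^u(P,(0,s))\,T^b((0,s),P)
\]
exists for $k\in\cX$, because the $s$-derivative of the product is $T^u(V^b-V^u)T^b$. The matrix $\Omega$ is holomorphic on $\cX$, has determinant one and commutes with $\dagger$. It carries Lax solutions of $b$ to Lax solutions of $u$, and
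\begin{equation}
\|\Omega(0,t,k)-\Id\|\le\cE(|k|)\,e^{\lambda t}\qquad(t\le0,\ k\in\cX).
\label{eq:wave}
\end{equation}
The same construction works at $t=+\infty$ if the boundary values converge exponentially there.

\begin{prop}
\label{prop:rat}
Suppose that~\eqref{eq:bdry} holds and that $u$ and $b$ are reflectionless at the same $c>0$. Then $\Omega(P,\cdot)$ is rational and $\Omega(P,\infty)=\Id$. Its poles lie off both axes and, with their orders, are independent of $P$.
\end{prop}

In other words, $u$ is a Darboux transform of $b$ on the half-line. To prove this we continue $\Omega$ into each quadrant.

On $\cX\cap D_4$ both $\Phi^u$ and $\Omega\Phi^b$ decay backward. They are therefore parallel on the connected set $\cX\cap\{\Im k<0\}$, say $\Phi^u=A^*\,\Omega\Phi^b$ with $A=A(k)$. Evaluate second components at $(0,t_n)$, where $t_n\to-\infty$. By~\eqref{eq:wave} we find $A=W^u/W^b$, in the notation of Lemma~\ref{lem:weyl}. So $A$ extends meromorphically to $\Im k>0$, and $A\to1$ as $k\to\infty$ outside $\cX$.

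On $\cX\cap D_2$ both $\Xi^u$ and $\Omega\Xi^b$ decay backward, so they are parallel. They are also parallel on $\cX\cap D_1$. Indeed, let $Z^u,Z^b$ be the vectors given by the reflectionless property. Then $\det(Z^u,\Omega(O)Z^b)$ vanishes below the axis near $c$, and hence above it.

With $M=(\phi^\dagger,\xi)$, the identities $\det M=\det\Omega=1$ now give
\begin{equation}
\Omega=M^u\,\diag(A^{-1},A)\,(M^b)^{-1}.
\label{eq:Omega}
\end{equation}
This formula continues $\Omega$ meromorphically to $D_1\cup D_2$. The symmetry $\dagger$ continues it to $D_3\cup D_4$.

By Lemma~\ref{lem:weyl}(a), \eqref{eq:wave} and~\eqref{eq:local}, $\Omega(P,\cdot)$ has finitely many poles and finite order of growth. It is bounded at infinity on every ray off the axes. The Phragm\'en--Lindel\"of theorem, applied in narrow sectors, shows that it is bounded near infinity and so rational.

Letting $k\to\infty$ along a ray in $\Omega\phi^{b\dagger}=A^{-1}\phi^{u\dagger}$ shows that $\Omega(P,\infty)$ fixes $(1,0)$. By symmetry it equals $\Id$. The last claim follows from $\Omega(P)=T^u(P,O)\Omega(O)T^b(O,P)$.

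\section{Trapped motion}
\label{sec:trap}

\begin{thm}
\label{thm:trap}
Let $\nu$ be any finite real measure with compact support. If $u$ and $b$ are confined solutions of~\eqref{eq:nls} and $u$ emerges from $b$, then $u=b$.
\end{thm}

Every interval $(c_1,c_2)$ with $c_1>0$ is a gap of both solutions. By Lemma~\ref{lem:gap} and Proposition~\ref{prop:rat}, $\Omega$ is rational. We show that it has no poles.

For each $c\ne0$, confinement and~\eqref{eq:jost} allow us to choose $t_n$ in Lemma~\ref{lem:weyl}(b) so that $W=1$. Hence $\Xi^u$ and $\Xi^b$ have no poles in $D_1\cup D_2$. At each point of these quadrants, $M^u$, $M^b$ and their inverses are then bounded uniformly in $P$.

Suppose that $\Omega$ has a pole. By symmetry it has one at some $k_0\in D_1\cup D_2$. Let $R(t)$ be the leading Laurent coefficient of $\Omega(0,t,\cdot)$ there. By~\eqref{eq:Omega}, $(M^u)^{-1}R(t)M^b$ at $k_0$ is a nonzero matrix independent of $t$. So $\|R(t)\|$ is bounded below.

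On the other hand, the functions $\Omega(0,t,\cdot)$ lie in a fixed finite-dimensional space of rational matrices. By~\eqref{eq:wave} they converge to $\Id$ on $\cX$ as $t\to-\infty$. Thus $R(t)\to0$, a contradiction.

It follows that $\Omega\equiv\Id$, so $T^u=T^b$ and $u=b$ to the right of the defect. After reflecting $x$, the same argument applies to the left. Lemma~\ref{lem:trace} then gives $u=b$ everywhere, which proves the theorem.

\begin{cor}
\label{cor:chaos}
\noindent{\rm(I)} Let $b$ be confined, and let $u\ne b$ be a solution with $\|u(t)-b(t)\|_{H^1(\RR)}\le Ce^{\lambda t}$ for $t\le0$, where $\lambda>0$. Then for some $c>0$,
\[
\liminf_{t\to+\infty}\int_{|x|>ct}|u|^2\,dx>0 .
\]
\noindent{\rm(II)} Let $f^t$ be the flow of a $C^2$ vector field on a finite-dimensional manifold, and let $K$ be a compact invariant set. Suppose that $\iota:K\to H^1(\RR)$ is H\"older continuous and that $t\mapsto\iota(f^tz)$ solves~\eqref{eq:nls} for each $z\in K$. Then the NLS flow on $\iota(K)$ has zero topological entropy.
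\end{cor}

In (I), $u$ inherits from $b$ the confinement condition at $-\infty$. By Theorem~\ref{thm:trap} it must violate the one at $+\infty$.

For (II) we use a theorem of Ledrappier and Young~\cite[Theorem B]{LY}. Let $f$ be a $C^2$ diffeomorphism of a closed manifold with an invariant probability measure. Then the Pinsker $\sigma$-algebra, which is the largest factor of zero entropy, consists modulo null sets of the measurable unions of the sets
\[
W^{\rm u}(z)=\Big\{z':\limsup_{n\to\infty}\tfrac1n\log\operatorname{dist}(f^{-n}z,f^{-n}z')<0\Big\}.
\]
After cutting off the vector field outside a neighborhood of $K$, we may assume that our manifold is closed and take $f=f^1$. By Theorem~\ref{thm:trap}, $\iota$ is constant on each set $K\cap W^{\rm u}(z)$. Every measure on $\iota(K)$ invariant under the time-one map lifts to an $f$-invariant measure on $K$. It is thus a factor of the Pinsker factor of the lift and has zero entropy. The variational principle gives (II).

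Convergence modulo phase is covered too. Suppose that $b\ne0$ and $\inf_\theta\|u(t)-e^{i\theta}b(t)\|_{H^1}=O(e^{\lambda t})$. Lipschitz continuity of the flow over unit times shows that the optimal phase converges exponentially, so a constant phase may be used.

\section{Collisions with a point defect}
\label{sec:coll}

Now let $\nu=\gamma\delta$ and write $u_\pm(x,t)=u(\pm x,t)$ for $x\ge0$. The two functions share the boundary value $g$. The jump condition says that their boundary derivatives have the form
\begin{equation}
h_\pm=-\gamma g\pm w .
\label{eq:jump}
\end{equation}

\subsection{Multisolitons on a half-line}

We call $u_+$ (or $u_-$) a \emph{multisoliton} if it has a Lax solution $e^{-i\vt/2}p$ of the following form: $p_1,p_2$ are polynomials in $k$ with no common zero, $p_2$ is monic of degree $N\geq0$, and $\deg p_1<N$. By~\eqref{eq:zs}, $u_+=i\lim_{k\to\infty}kp_1/p_2$. These are the solutions of~\cite{ZS}, with multiple eigenvalues allowed. We derive the form of their defining equations that we need.

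The Wronskian $\Delta=p_1p_1^*+p_2p_2^*$ is independent of $P$ and positive on $\RR$. Write $\Delta=QQ^*$, where $Q$ is monic with zeros in $\Im k>0$. Since $p$ and $p^\dagger$ never vanish, $p^\dagger\equiv\Gamma_Pp$ modulo $Q$, where $\Gamma_P=\Gamma(k)e^{-i\vt(P,k)}$ and $\Gamma$ is invertible modulo $Q$. Equivalently,
\begin{equation}
p_1^*+\Gamma_Pp_2\equiv0\pmod Q,\qquad p_2-\Gamma_P^*p_1^*\equiv0\pmod{Q^*}.
\label{eq:system}
\end{equation}
These are $2N$ linear equations for the $2N$ free coefficients of $p_1^*$ and $p_2$. They are nonsingular. Indeed, for a homogeneous solution $f$, the polynomial $f_1f_1^*+f_2f_2^*$ is divisible by $QQ^*$ and has degree less than $2N$, so $f=0$. In particular $u_+$ is real analytic up to and across $x=0$.

To find the behavior as $t\to+\infty$, split $Q=Q_0Q_1Q_2$. Here $Q_1$ collects the zeros at which $\Gamma_P$ is exponentially small, and $Q_2$ those at which $\Gamma_P^{-1}$ is. If we drop these small terms from~\eqref{eq:system}, it says that $p=Q_1^*Q_2\,p^0$. Here $p^0$ solves the same system for $Q_0$, with $\Gamma$ replaced by $\Gamma Q_1^*Q_2/(Q_1Q_2^*)$. We use two cases.

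\begin{enumerate}
\item[(i)] If $x/t$ stays in a compact interval containing the real part of no zero of $Q$, then $Q_0=1$. Hence $u_+$ is exponentially small.
\item[(ii)] If $x$ stays bounded, $Q_0$ consists of the imaginary zeros of $Q$. If $Q_0=1$, then $p^0=e_2$. If $Q_0=k-ia$, then for some real $x_1$ and $\theta$,
\begin{equation}
p^0=\big(-iu^0,\ k-ia\tanh(ax+x_1)\big),\quad u^0=ae^{i(a^2t/2+\theta)}\sech(ax+x_1).
\label{eq:p0}
\end{equation}
\end{enumerate}
In these cases the reduced system is nonsingular and constant or periodic in $t$. So $p-Q_1^*Q_2p^0$ is exponentially small.

\subsection{Joining two multisolitons}

\begin{lem}
\label{lem:glue}
If $u$ is a solution and both $u_+$ and $u_-$ are multisolitons, then $u$ is even or odd.
\end{lem}

It suffices to show that $\bar gw\equiv0$. Then $g\equiv0$ or $w\equiv0$ by analyticity. So $u_+$ has the same Cauchy data on $x=0$ as $-u_-$ or as $u_-$, and analytic solutions with the same Cauchy data coincide. We may therefore assume $g\not\equiv0$.

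By~\eqref{eq:system}, the coefficients of $p$ and $p^*$ at $x=0$ are quotients of exponential polynomials in $t$. We continue them to complex $t$, and write $\tilde p,\tilde g,\tilde h,\tilde w$ for the continuations of $p^*,\bar g,\bar h,\bar w$. With $m=g\tilde g$, on either side,
\begin{equation}
\begin{aligned}
2\dot p_1&=-i(k^2-m)p_1+(kg-ih)p_2,&\quad 2\dot p_2&=-imp_2-(k\tilde g+i\tilde h)p_1,\\
2\dot{\tilde p}_1&=i(k^2-m)\tilde p_1+(k\tilde g+i\tilde h)\tilde p_2,&2\dot{\tilde p}_2&=im\tilde p_2-(kg-ih)\tilde p_1 .
\end{aligned}
\label{eq:pdot}
\end{equation}
Write $\log(p_2/k^N)=\alpha/k+L/k^2+\cdots$. Comparing powers of $k$ gives
\begin{gather}
p_1/p_2=-ig/k-h/k^2+(2\dot g-img)/k^3+\cdots,\label{eq:ratio}\\
\dot\alpha=\tfrac12(\tilde gh-g\tilde h),\qquad\dot L=-\tilde g\dot g+\tfrac i2(m^2+h\tilde h).\nonumber
\end{gather}
Put $s=g\tilde w+\tilde gw$. From~\eqref{eq:jump} we obtain
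\begin{equation}
\dot L_+-\dot L_-=-i\gamma s,\qquad
\tilde gw=\frac d{dt}\Big(\alpha_++\frac i{2\gamma}(L_+-L_-)\Big).
\label{eq:exact}
\end{equation}

\medskip\noindent{\it A scale:} Let $\Lambda(t)$ be the maximum of $1$ and the moduli of the zeros of $p_2$ and $\tilde p_2$ on both sides. Rescale each of the polynomials by $p(k)\mapsto\Lambda^{-N}p(\Lambda k)$, and divide $g,\tilde g$ by $\Lambda$ and $h,\tilde h$ by $\Lambda^2$. Then $p_2$, $\tilde p_2$ and $p_1\tilde p_1=\Delta-p_2\tilde p_2$ have bounded coefficients.

At a given $t$ we may also multiply $p_1,g,h$ by a constant and divide $\tilde p_1,\tilde g,\tilde h$ by it. This leaves~\eqref{eq:pdot} unchanged. For polynomials of bounded degree, the norm of a product is comparable to the product of the norms. So on each side we can choose the constant to make $p_1$ and $\tilde p_1$ bounded. By~\eqref{eq:ratio}, $g,h,\tilde g,\tilde h$ are then bounded too. In the original variables this yields
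\begin{equation}
|\tilde gw|\le C\Lambda^3 .
\label{eq:cube}
\end{equation}

We consider two kinds of limit. Either $t\to t_0\in\mathbb C$, and we put $\omega=|t-t_0|^{-1}$; or $t\to\infty$ along a ray, and we put $\omega=1$. An exponential polynomial has a single dominant term on all but finitely many rays. If we omit finitely many rays, then in both limits
\begin{equation}
|\dot f|\le C\omega|f|
\label{eq:logder}
\end{equation}
for each coefficient $f$ of our polynomials, and for $f=L_+-L_-$.

\medskip\noindent{\it The bound $\Lambda^2=O(\omega)$:} Suppose instead that $\Lambda^2/\omega\to\infty$ along a sequence, and pass to a limit of the rescaled quantities. By~\eqref{eq:logder} the left sides of~\eqref{eq:pdot} drop out. On each side the limits satisfy $p_1\tilde p_1+p_2\tilde p_2=k^{2N}$ and
\begin{align*}
(k^2-m)p_1&=-i(kg-ih)p_2,& mp_2&=i(k\tilde g+i\tilde h)p_1,\\
(k^2-m)\tilde p_1&=i(k\tilde g+i\tilde h)\tilde p_2,& m\tilde p_2&=-i(kg-ih)\tilde p_1 .
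\end{align*}
Thus $(k^2-m)p_1\tilde p_1=mp_2\tilde p_2$, and so
\[
p_2\tilde p_2=k^{2N-2}(k^2-m).
\]
The limit $m$ is the same on both sides, and on one side some zero has modulus one. Hence $|m|=1$.

The first row gives $m(k^2-m)=(kg-ih)(k\tilde g+i\tilde h)$. Therefore $h=\rho g$ and $\tilde h=\rho\tilde g$, with $\rho^2=-m$. The second equation of that row shows that $p_2(-i\rho)=0$, and the last equation that $\tilde p_2(i\rho)=0$. It follows that $p_2=k^{N-1}(k+i\rho)$. So $L=\rho^2/2=-m/2$ \emph{on both sides}.

In the original variables this means $L_+-L_-=o(\Lambda^2)$. By~\eqref{eq:exact} and~\eqref{eq:logder}, and because $\gamma\ne0$, we get $s=o(\omega\Lambda^2)$. But $s=g\tilde h_++\tilde gh_++2\gamma m$, so $|s|/\Lambda^3\to2$. Therefore $\Lambda=o(\omega)$.

On a ray this contradicts $\Lambda\ge1$. At a finite $t_0$ we have $|h_+/g|\sim\Lambda\to\infty$ along the sequence. So the meromorphic function $h_+/g$ has a pole at $t_0$, and $\Lambda\ge\omega/C$. This is again a contradiction, and the bound follows.

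\medskip\noindent{\it Conclusion:} By~\eqref{eq:cube}, $\tilde gw=O(|t-t_0|^{-3/2})$ near every $t_0$, so its poles are at most simple. By~\eqref{eq:exact} it has no residues, and hence it is entire. An entire quotient of functions of exponential type is of exponential type~\cite[Chapter I]{Le}. Since $\tilde gw$ is bounded on all but finitely many rays, it is constant by the Phragm\'en--Lindel\"of theorem. Its primitive in~\eqref{eq:exact} is bounded for real $t$, because $|p|^2=\Delta$ for real $k$. So the constant is zero, and Lemma~\ref{lem:glue} is proved.

\subsection{Classification of collisions}

\begin{thm}
\label{thm:coll}
Let $\nu=\gamma\delta$ with $\gamma>0$. Let $b$ be zero or a defect mode~\eqref{eq:mode}, and let $u$ emerge from $b$.

\noindent{\rm(I)} If $u$ is neither even nor odd, then for every nonempty open interval $I\subset\RR$,
\[
\liminf_{t\to+\infty}\int_{x/t\in I}|u(x,t)|^2\,dx>0 .
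\]
\noindent{\rm(II)} If $u$ is even or odd, then $u_+$ and $u_-$ are multisolitons. In this case $\cN_I(t)\to0$ for every compact interval $I$ that avoids a certain finite set. Moreover, for some $\theta$, $u-e^{i\theta}b\to0$ exponentially as $t\to+\infty$, uniformly on bounded sets.
\end{thm}

Part (II) describes the elastic collisions known from the method of images~\cite{BH,DP}. Part (I) says that there are no others. It applies to~\eqref{eq:incoming} whenever the incoming solitons are not arranged in mirror pairs. The proof has three steps.

\medskip\noindent{\it A reflectionless side is a multisoliton:} Suppose that $u_+$ is reflectionless at some $c>0$. So is $b$, by Lemma~\ref{lem:gap}, and hence $\Omega$ is rational.

The solution $b$ has the Lax solution $e^{-i\vt/2}p^b$, where $p^b=e_2$ if $b=0$, and otherwise $p^b$ is~\eqref{eq:p0} with $x_1=x_0$. Choose a ratio $q$ of monic polynomials such that $p=q\,\Omega p^b$ has no zeros or poles at $P=O$. The same then holds for all $P$. Since $\Omega(P,\infty)=\Id$, this shows that $u_+$ is a multisoliton.

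The zeros and poles of $q$ are among the poles of $\Omega$, which lie off the axes. We have $\Delta=qq^*$ if $b=0$, and $\Delta=qq^*(k^2+a^2)$ otherwise. So in (ii) above, $Q_0=1$ or $Q_0=k-ia$ respectively.

\medskip\noindent{\it The other side is then reflectionless:} If $b=0$, then (ii), \eqref{eq:ratio} and~\eqref{eq:jump} show that $g$ and $h_\pm$ decay exponentially as $t\to+\infty$. If $b\ne0$, then up to exponentially small errors $g=u^0(0,t)$ and $w=(\gamma-a\tanh x_1)g$. The momentum is bounded and satisfies
\[
\frac d{dt}\Im\int\bar uu_x\,dx=\tfrac12\big(|h_+|^2-|h_-|^2\big)=-2\gamma\Re(\bar gw).
\]
(This identity holds for regular solutions and extends by~\eqref{eq:trace}.) Hence $a\tanh x_1=\gamma$. In both cases the boundary values of $u_-$ converge exponentially, as $t\to+\infty$, to those of some $b'=e^{i\theta}b$.

Let $\Omega'$ be the comparison matrix of $u_-$ and $b'$ at $t=+\infty$, defined on a possibly thinner $\cX$. The Lax solution $e^{-i\vt/2}\Omega'p^{b'}$ of $u_-$ is holomorphic and nonzero on $\cX$. It decays forward on $\cX\cap D_1$ and on $\cX\cap D_3$. It is therefore parallel to $\Xi$ on $\cX\cap D_1$, and to $\Phi$ on all of $\cX\cap\{\Im k<0\}$. Thus $u_-$ is reflectionless, and by the first step it is a multisoliton.

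Part (I) follows. If $u$ has a gap, we may shrink it and reflect $x$ so that it lies in $(0,\infty)$. Lemma~\ref{lem:gap} and the two steps above make $u_\pm$ multisolitons. By Lemma~\ref{lem:glue}, $u$ is then even or odd.

\medskip\noindent{\it Symmetric solutions are reflectionless:} If $u$ is odd, put $S=\Id$. If $u$ is even, put $S=\diag(k+i\gamma,\,i\gamma-k)$. In either case
\[
V(k)S(k)=S(k)V(-k)\qquad\text{at }x=0,
\]
which is Sklyanin's relation~\cite{Sk}.

The Lax solution $\Psi=e^{-i\vt/2}\Omega p^b$ is holomorphic and nonzero on $\cX$, and decays backward on $\cX\cap(D_2\cup D_4)$. So it is parallel to $\Phi$ on $\cX\cap\{\Im k<0\}$, and it decays forward on $\cX\cap D_3$.

Along $x=0$, the vectors $S(k)\Psi(-k)$ and $\Psi(k)$ solve the same equation. Both decay backward on $\cX\cap D_4$, so they are parallel throughout $\cX$. Hence $\Psi$ decays forward on $\cX\cap D_1$, and $u_+$ is reflectionless. Part (II) now follows from the first two steps together with (i) and (ii).

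\section{Interpretation and summary}
\label{sec:sum}

We can now compare the model of~\cite{GHW} with the PDE for all parameter values.

\begin{enumerate}
\item At weak coupling the model has horseshoes. In a hyperbolic horseshoe, distinct orbits with the same past coding converge exponentially backward in time, after a time shift. Theorem~\ref{thm:trap} excludes this in the PDE. It also excludes every homoclinic or heteroclinic orbit that leaves a standing wave, or a periodic or quasiperiodic solution, at an exponential rate. By Corollary~\ref{cor:chaos}, positive entropy on a compact set of a smooth collective coordinate model is always an effect of the approximation, however many coordinates are kept. Long chaotic transients remain possible.

\item The model has windows of elastic reflection. By Theorem~\ref{thm:coll}, a single soliton is never reflected, transmitted, split or captured without loss. It emits mass in both directions and in every range of speeds. Consequently no fixed number of intervals of length $o(t)$ can contain asymptotically all of the mass.

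\item The model describes resonant transfer from the soliton to the defect mode. In the only radiationless collisions of the PDE, the defect returns to its original amplitude. A lasting transfer is therefore always accompanied by emission into every interval of velocities.
\end{enumerate}

Some questions are not settled here. We do not estimate the emitted mass, classify the confined solutions, or bound the entropy of arbitrary compact invariant sets. The exponential rate in~\eqref{eq:emerge} is essential to the proof. Thus we exclude the horseshoes generated by the model's orbits homoclinic to infinity, but we do not treat those algebraically converging orbits individually.

\section*{Appendix: Detailed calculations}

\subsection*{Traces and unique continuation}

We prove Lemma~\ref{lem:trace}. Let $f\in L^2_tH^1_x$ have compact support in $x$ and satisfy $if_t+\frac12f_{xx}=F\,\mu$, where $\mu$ is a finite positive measure in $x$. We claim that for $r\ge1$ and all $x$,
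\[
e^{rx}\big(r\|f(x,\cdot)\|_{L^2}+\|f_x(x^\pm,\cdot)\|_{L^2}\big)\le C\int e^{rx'}\|F(x',\cdot)\|_{L^2}\,d\mu(x'),
\]
with $C$ independent of $r$.

After Fourier transformation in $t$ we have $\hat f_{xx}-\kappa^2\hat f=2\hat F\mu$, where $\kappa$ is nonnegative or imaginary. Since $\hat f$ has compact support, it is the convolution of the right side with any fundamental solution $E$. If $\kappa$ is real and $\kappa\ge r$, take $E=-e^{-\kappa|x|}/(2\kappa)$. Otherwise take $E=\kappa^{-1}\sinh(\kappa|x|)$ for $x<0$ and $E=0$ for $x>0$. In both cases $e^{rx}(r|E|+|E'|)\le C$. Minkowski's inequality and Plancherel's theorem give the claim.

Let $\mu$ be $|\nu|$ plus Lebesgue measure on a bounded interval. For~\eqref{eq:trace}, take $r=1$ and $f=\chi(x,t)(u-b)$ with a smooth cutoff $\chi$. For the last assertion of the lemma, take $f=e^{-|t|}(u-b)$. Then $|F|\le C|f|$, and large $r$ forces $f=0$.

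\subsection*{The transfer matrix bound}

We first recall why~\eqref{eq:HL} holds for $G$ continuous on the closed disc, which is the case we use. Let $B$ have radius $\rho$, let $z$ maximize $(\rho-|z-k|)^{2/p}G(z)$, and put $r=\rho-|z-k|$. On the disc of radius $r/2$ about $z$ we have $G\le2^{2/p}G(z)$. The mean value inequality gives $G(z)\le CG(z)^{1-p}r^{-2}\int_BG^p$. Hence $\rho^2G(k)^p\le r^2G(z)^p\le C\int_BG^p$.

We now prove Lemma~\ref{lem:growth}. By symmetry we may take $\Im k<0$. Since $\|T^{-1}\|=\|T\|$, we may assume that $\Im\vt$ increases from $P$ to $P'$. By~\eqref{eq:local} it suffices to treat points joined by unit time steps $P=P_0,\dots,P_n=P'$. Put
\[
\sigma=\tfrac12|\Im k|\,|\Re k-c|,\qquad r_j=|\Phi(P_j)|,\qquad\ell_j=-\log|\phi_2(P_j)|\ge0 .
\]
Up to a common factor, $e^{\sigma j-\ell_j}\le r_j\le e^{\sigma j}$.

At each $P_j$ use the $SU(2)$ frame whose first vector is $\Phi(P_j)/r_j$. In these frames $T(P_{j+1},P_j)$ is upper triangular, with diagonal entries $r_{j+1}/r_j$ and $r_j/r_{j+1}$. By~\eqref{eq:local} its corner entry $n_j$ satisfies $|n_j|\le\cE(|k|)$. The product of these matrices is
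\[
\begin{pmatrix}r_n/r_0&\ r_0r_n\sum_jn_j/(r_jr_{j+1})\\0&r_0/r_n\end{pmatrix}.
\]
Let $\ell=\max_j(\ell_j-\sigma j/2)$. Summing a geometric series gives
\[
\log\|T(P',P)\|-\sigma n\le\log\cE(|k|)+\log(2+1/\sigma)+2\ell .
\]
Since $(a-b)_+\le a^3/b^2$ for $a\ge0$ and $b>0$, we also have
\[
\ell\le\ell_0+\sum_{j\ge1}\frac{4\ell_j^3}{\sigma^2j^2}.
\]

The $\ell_j$ are infinite at the zeros of $\phi_2$, so we average in $k$. Let $B$ be the disc about $k$ of radius $\rho=\min(1,d)/5$. Each $\ell_j$ is nonnegative and superharmonic in the lower half-plane. By~\eqref{eq:jost}, $\ell_j(k-iR)\le\log2$ for a constant $R$ depending only on the mass. The mean value inequality on the disc of radius $R+\rho$ about $k-iR$ gives $\inf_B\ell_j\le C\rho^{-2}$. The weak Harnack inequality in the plane~\cite[Theorem 8.18]{GT}, applied to truncations of $\ell_j$, then gives
\[
\Big(\frac1{|B|}\int_B\ell_j^3\Big)^{1/3}\le C\inf_B\ell_j\le C\rho^{-2}.
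\]
On $B$ we have $\sigma\ge\rho^2$. So the mean of $\ell$ over $B$ is at most $C\rho^{-10}$, independently of $n$. Finally, $\sigma$ is harmonic on $B$, so $\log\|T\|-\sigma n$ is subharmonic there. Its value at $k$ is at most its mean over $B$, which proves the lemma.

\subsection*{Existence of incoming solutions}

The construction of~\eqref{eq:incoming} is that of Martel and Merle~\cite{MM}; see~\cite{GIS} for a repulsive defect. It is not used in the proofs of the theorems. We record how it applies here.

Put $S_0=b$ and $v_0=0$. Put $\eta_0=a$, choosing any $a>\gamma$ if $b=0$. Let $\zeta$ be smooth, zero near $x=0$ and one for $|x|\ge1$, and set $R=S_0+\zeta\sum_{j\ge1}S_j$. Solve~\eqref{eq:nls} with $u(-\tau)=R(-\tau)$. For small $\lambda>0$, and as long as $\varepsilon=u-R$ obeys $\|\varepsilon\|_{H^1}\le e^{\lambda t}$, we have
\[
i\varepsilon_t=H\varepsilon-\sum_j\big(2|S_j|^2\varepsilon+S_j^2\bar\varepsilon\big)+O_{H^1}(e^{2\lambda t}).
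\]
The parameter derivatives of $R$ are $O(|t|)$ and satisfy the same equation. Hence the symplectic pairings of $\varepsilon$ with unit tangent vectors to the families of the $S_j$ are $O(t^2e^{2\lambda t})$.

Choose smooth functions $v$ and $\omega$, constant outside a compact set, with $\omega>v^2/2$. Require that $v=v_j$ and $\omega=(\eta_j^2+v_j^2)/2$ near each $v_j$. Let
\[
\mathcal F=\langle H\varepsilon,\varepsilon\rangle+\int\Big(\omega(\tfrac xt)|\varepsilon|^2-v(\tfrac xt)\Im\bar\varepsilon\varepsilon_x-\sum_j\big(2|S_j|^2|\varepsilon|^2+\Re\bar S_j^2\varepsilon^2\big)\Big)dx .
\]
Near $x=v_jt$ this is the Hessian of the action of $S_j$, which the flow linearized about $S_j$ conserves. Derivatives of the cutoffs are $O(1/|t|)$, and $v$ vanishes near the defect. So $|\dot{\mathcal F}|\le C|t|^{-1}e^{2\lambda t}$.

Each Hessian is coercive when the corresponding pairings vanish. For solitons this is proved in~\cite{We}. For the defect mode it follows from the nondegeneracy, Morse index and slope conditions verified in~\cite{LC}. For $b=0$ it follows from $a>\gamma$. A partition of unity on the scale $|t|$ gives
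\[
\|\varepsilon\|_{H^1}^2\le C\mathcal F+Ct^4e^{4\lambda t}\le C|t|^{-1}e^{2\lambda t}.
\]
The assumed bound therefore persists on $[-\tau,-\tau_0]$, with $\tau_0$ independent of $\tau$. A weak limit as $\tau\to\infty$ is the required solution.

\end{document}
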